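\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\case}[1]{\medskip\noindent\underline{\textbf{#1}}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Classification of Projective Bundles of Large Prime Order}
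\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective bundle is a projective plane whose lines are ovals of $\PG(2,q)$. For odd $q$, three types have been known since Glynn's work of 1978. We prove that there are no others when $q$ is a sufficiently large prime. We assume no symmetry and no linearity, and we do not assume that the bundle is a Desarguesian plane. It follows that, for these orders, Glynn's construction never gives a new projective plane, and that the moderate density parity-check codes of Bariffi, Mattheus, Neri and Rosenthal are all equivalent to a single quasi-cyclic code. The proof attaches two polynomials to a bundle, shows that they satisfy a bilinear differential equation, and analyzes this equation in characteristic zero.
\end{abstract}

\section{Introduction}

Whether every projective plane of prime order is Desarguesian is one of the oldest questions in finite geometry. In 1978 Glynn \cite{Glynn} proposed to look for new planes inside the Desarguesian one. He considered families of $q^2+q+1$ ovals of $\PG(2,q)$, any two of which have exactly one common point. Such a family, now called a \emph{projective bundle}, gives two further planes of order $q$. One consists of the points and the ovals. The other consists of the lines and the ovals, with tangency as incidence. The construction needs no subfield, so it is also available for prime orders.

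Bundles have since appeared in other settings. Baker, Brown, Ebert and Fisher \cite{Baker} related them to perfect difference sets. Under the name of \emph{orthogoval planes} they yield covering arrays of strength three, see \cite{Colbourn}. In coding theory, Bariffi, Mattheus, Neri and Rosenthal \cite{BMNR} attached a moderate density parity-check (MDPC) code to every bundle. Two columns of its parity-check matrix share at most two ones, which makes Tillich's guarantee for bit-flipping decoding \cite{Tillich} as strong as the parameters allow.

For odd $q$, all of this work relies on the same three examples: Glynn's circumscribed, inscribed and self-polar bundles. They are still the only types listed in \cite{CMP}. Bundles that are linear systems of conics correspond to three-dimensional semifields, which were classified by Menichetti \cite{Menichetti}, and computer searches have been carried out for very small orders \cite{Colbourn}. To our knowledge, the general problem has not been solved for any infinite set of orders. Its analogue for binary quadratic forms is a theorem of Segre and Korchm\'aros \cite{SK}. The related classification of sharply transitive subsets of $\mathrm{PGL}(2,q)$ rests on work of Thas \cite{Thas} and of Bader and Lunardon \cite{BL}, and a short proof was given by Eberhard \cite{Eberhard}.

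\medskip
In this paper we show that \emph{every projective bundle of $\PG(2,p)$ is one of Glynn's three, for all sufficiently large primes $p$}. Hence both planes arising from a bundle are Desarguesian, and there is only one projective bundle code of order $p$. We also determine all permutations of $\PG(2,p)$ that send lines to ovals. We give no explicit lower bound on $p$, and we do not treat proper prime powers.

Our first step is a version of Segre's lemma of tangents \cite{Segre}, as in \cite{SK,Thas,Eberhard}. It shows that the curvature of the conic touching a line $\ell$ at a point $x$ has the form $\gamma(\ell)/\alpha(x)$. The main task is to prove that $\alpha$ or $\gamma$ is a cubic form. For this we expand a polynomial of R\'edei type \cite{Redei} for the conics through $x$, do the same for the conics touching $\ell$, and compare the results. At first order the comparison bounds the degrees of $\alpha$ and $\gamma$. At second order it gives a differential equation that does not depend on $p$.

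\medskip
Section \ref{sec:bundles} recalls the known bundles, states the main theorem and translates it into a statement on symmetric matrices. The differential equation is derived in Section \ref{sec:equation} and analyzed in Section \ref{sec:solve}. Section \ref{sec:classification} completes the classification, and Section \ref{sec:consequences} contains the consequences for planes and codes.

\section{Projective Bundles and Spread Sets}\label{sec:bundles}

Throughout, $p\geq 29$ is a prime, $V=\F_p^3$, and a point, line or flag is \emph{rational} if it is defined over $\F_p$. Points $x$ and lines $\ell$ are represented by nonzero vectors, and $(x,\ell)$ is a \emph{flag} if $\ell\cdot x=0$. For a symmetric matrix $M$ we write $Q_M(x)=x^\top Mx$, so that the tangent to the conic $Q_M=0$ at $x$ is $Mx$. Every oval of $\PG(2,p)$ is a conic \cite{Segre}.

\begin{definition}
A \emph{projective bundle} is a set of $p^2+p+1$ ovals of $\PG(2,p)$, any two of which share exactly one point. Equivalently, the ovals are the lines of a projective plane on the points of $\PG(2,p)$.
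\end{definition}

By a \emph{triangle} we mean three non-collinear points of $\PG(2,p^3)$ that are conjugate over $\F_p$. It gives \emph{triangle coordinates}, in which the vertices are the unit vectors and the rational points and lines are the vectors $(y,y^p,y^{p^2})$, $y\in\F_{p^3}^*$. Any one rational point can be scaled to $(1,1,1)$. Each triangle defines three bundles, which we call \emph{classical} \cite{Glynn,Baker}.
\begin{enumerate}
\item The \emph{circumscribed bundle} consists of the conics through the vertices. Here $M$ has zero diagonal.
\item The \emph{inscribed bundle} consists of the conics tangent to the sides. Here $M^{-1}$ has zero diagonal.
\item The \emph{self-polar bundle} consists of the conics for which $M$ is diagonal.
\end{enumerate}
They are the images of the set of lines under the permutations $y\mapsto y^{-1}$, $y\mapsto y^2$ and $y\mapsto y^{1/2}$ of the group $\F_{p^3}^*/\F_p^*$, whose order is odd.

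\begin{theorem}\label{thm:main}
There is a constant $p_0$ such that, for every prime $p>p_0$, every projective bundle of $\PG(2,p)$ is circumscribed, inscribed or self-polar.
\end{theorem}

We will work with the matrices of the conics.

\begin{definition}
A \emph{spread set} is a set $\cS$ of $p^3$ symmetric $3\times3$ matrices over $\F_p$ that is closed under scalar multiplication and in which distinct elements have a nonsingular difference. Its \emph{dual} is $\cS^*=\{0\}\cup\{M^{-1}\mid 0\neq M\in\cS\}$.
\end{definition}

The dual is a spread set, because $M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$. A matrix is singular if it kills a nonzero vector or if its quadratic form vanishes on a line. Counting therefore gives two properties of spread sets.
\begin{itemize}
\item[(S1)] For each $x\neq0$, the map $M\mapsto Mx$ is a bijection from $\cS$ to $V$.
\item[(S2)] For each line, restricting $Q_M$ is a bijection from $\cS$ to the quadratic forms on that line.
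\end{itemize}

\begin{lemma}
A set of conics is a projective bundle if and only if the scalar multiples of their matrices form a spread set.
\end{lemma}

\begin{proof}
By (S2), any two points lie on exactly one conic of a spread set, so these conics form a bundle.

Conversely, take a bundle and a flag $(x,\ell)$. The $p$ other points of $\ell$ lie on $p$ different conics through $x$, so exactly one conic touches $\ell$ at $x$. Let $M,M'$ define distinct conics with common point $x$, and put $D=M-M'$. Then $Dx$ is not a multiple of $Mx$. If $D$ were singular, $Q_D$ would vanish on the line $Dx$. This line meets $Q_M=0$ in a second rational point, which would lie on both conics.
\end{proof}

Duality exchanges circumscribed and inscribed bundles and preserves self-polar ones. Hence we may replace $\cS$ by $\cS^*$ in proving Theorem \ref{thm:main}.

\begin{example}\label{ex:classical}
In triangle coordinates put $\nu(y)=y_1y_2y_3$. On each conic of a classical bundle we have
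\[\nu(My)=\mu\det(M)\,\nu(y),\]
where $\mu=1$ in the self-polar case, $\mu=-\frac12$ in the circumscribed case and $\mu=-2$ in the inscribed case. The first case is clear. In the second, $Q_M(y)=0$ gives $(My)_1=-M_{23}y_2y_3/y_1$, and cyclically, while $\det M=2M_{12}M_{13}M_{23}$. The third case is the second one applied to $M^{-1}$.
\end{example}

\section{A Differential Equation from a Projective Bundle}\label{sec:equation}

In this section we fix a spread set $\cS$. Changes of coordinates are taken in $\SL(3,p)$, so that they respect dot and cross products.

\subsection{A Lemma of Tangents}

We first show that a relation like the one in Example \ref{ex:classical} holds in every bundle.

\begin{proposition}\label{prop:tangents}
There are functions $\alpha,\gamma:V\setminus\{0\}\to\F_p^*$, homogeneous of degree $3$, such that
\begin{equation}\label{eq:tangents}
\gamma(Mx)=-\det(M)\,\alpha(x)
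\end{equation}
for all nonzero $M\in\cS$ and all rational points $x$ with $Q_M(x)=0$.
\end{proposition}

\begin{proof}
Let $\cS_0\subset\cS$ contain one matrix for each conic. The Moore determinant $\Lambda(z)=\det(z,z^p,z^{p^2})$ is, up to a constant, the product of the equations of all rational lines. It satisfies $\Lambda(gz)=\det(g)\Lambda(z)$ for every matrix $g$ over $\F_p$. By (S1) and (S2) we can define $\alpha$ and $\gamma$ through
\begin{align*}
\prod_{M\in\cS_0}x^\top Mz&=\alpha(x)\Lambda(z),\\
\prod_{M\in\cS_0}\big(Q_M(x)z_1+(x^\top Mw)z_2+Q_M(w)z_3\big)&=\gamma(x\times w)\Lambda(z),
\end{align*}
where $x,w$ are independent. The second constant depends only on $x\times w$, since $\SL(2,p)$ acts on binary quadratic forms with determinant $1$. Both functions are homogeneous of degree $3$.

Put $\ell=x\times w$ and choose $e$ with $\ell\cdot e=1$. In the basis $x,w,e$, the first identity reads
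\[\prod_{M\in\cS_0}\big(Q_M(x)z_1+(x^\top Mw)z_2+(x^\top Me)z_3\big)=\alpha(x)\Lambda(z).\]
Exactly one $M\in\cS_0$ has $Q_M(x)=x^\top Mw=0$, that is, $Mx=u\ell$ for some $u$. Divide both products by $z_3$ and set $z_3=0$. All other factors agree, so $Q_M(w)/u=\gamma(\ell)/\alpha(x)$. Since $\det M=-u^2Q_M(w)$, this is \eqref{eq:tangents}.
\end{proof}

The \emph{affine flags} are the flags
\[x=(X,Y,1),\qquad \ell=(-s,1,\rho),\qquad Y+\rho=sX.\]
We write $\alpha=\alpha(X,Y)$ and $\gamma=\gamma(s,\rho)$. Passing to $\cS^*$ corresponds to the exchange $(X,Y,\alpha)\leftrightarrow(s,\rho,\gamma)$, and we mark dual objects with a star.

For a rational affine flag, let $M\in\cS$ satisfy $Mx=\ell$, and write
\[Q_M(1,s+u,0)=n_0+n_1u+n_2u^2,\qquad Q_{M^{-1}}(-1,0,X+u)=n_0^*+n_1^*u+n_2^*u^2.\]
In the basis $(1,s,0)$, $(0,1,0)$, $x$, the Gram matrix of $M$ is
\[\begin{pmatrix}n_0&n_1/2&0\\ n_1/2&n_2&1\\0&1&0\end{pmatrix}.\]
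Thus $n_0=\gamma/\alpha$. Inverting this matrix gives $n_1^*=n_1/n_0$ and $n_2^*=n_1^2/(4n_0)-n_2$, that is,
\begin{equation}\label{eq:duality}
\alpha n_1=\gamma n_1^*,\qquad \alpha\gamma(n_2+n_2^*)=\tfrac14(\alpha n_1)^2.
\end{equation}

\subsection{The Conics through a Point}

Fix a rational point $x=(X,Y,1)$. We identify $(w_1,w_2,0)$ with $w\in\F_p^2$ and put $[w,y]=w_1y_2-w_2y_1=(x\times w)\cdot y$. Let $M_w\in\cS$ satisfy $M_wx=x\times w$, and let $N_w(y)=Q_{M_w}(y_1,y_2,0)$. Then
\[c(w):=N_w(w)=\gamma(x\times w)/\alpha(x).\]
A \emph{lift} of $c$ is a binary form $\tilde c$ of degree $p+2$ that agrees with $c$ on $\F_p^2\setminus\{0\}$. Lifts exist by interpolation. Applying (S2) to the line $xy$ gives the following property.
\begin{itemize}
\item[(S3)] Let $y\neq x$ be a rational point. As $M$ runs over the $p$ conics through $x$ that do not touch the line $xy$, the ratio $Q_M(y)/(x^\top My)$ runs over $\F_p$.
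\end{itemize}

\begin{lemma}\label{lem:expansion}
For each lift $\tilde c$ there are binary forms $E_1,E_2,E_3$ of degrees $1,2,3$ with the following property. If $w,w'\in\F_p^2$, $[w,w']=1$ and $y=w+uw'$, then
\[\tilde c(y)\equiv N_w(y)+E_1(y)u+\frac{E_2(y)}{N_w(y)}u^2+\frac{E_3(y)}{N_w(y)^2}u^3\pmod{u^4}.\]
\end{lemma}

\begin{proof}
Let $w$ run over $(0,-1)$ and the vectors $(1,s)$, and consider
\[P(y,z)=\prod_w\big(z[w,y]-N_w(y)\big)=\sum_kP_k(y)z^{p+1-k}.\]
Then $\deg P_k=p+1+k$ and $P_0=T:=y_1y_2^p-y_1^py_2$. If $y$ is one of the vectors $w$, then (S3) and Wilson's theorem give $P(y,z)=c(y)(z^p-z)$. Hence $P_1=\tilde c+TE_1$ and $P_k=TE_k$ for $2\leq k\leq p-1$, with $\deg E_k=k$. Now put $y=w+uw'$, so that $T=u^p-u$, and substitute $z=N_w(y)/u$ into $z^{-p}P(y,z)=0$.
\end{proof}

Write $\tilde c(1,s+u)=\sum c_ku^k$ and $E_k=E_k(1,s)$, and denote $d/ds$ by a prime. Comparing coefficients in Lemma \ref{lem:expansion} gives $c_0=n_0$ and
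\begin{align}
c_1&=n_1+E_1,\label{eq:c1}\\
c_2&=n_2+E_1'+E_2/c_0,\label{eq:c2}\\
c_0^2c_3&=E_2'c_0-E_2n_1+E_3.\label{eq:c3}
\end{align}

\subsection{The First Order}

A general homogeneous function of degree $3$ on $V$ needs a form of degree $2p+1$ to represent it. The first relation in \eqref{eq:duality} lowers this degree.

\begin{proposition}\label{prop:degree}
The functions $\alpha$ and $\gamma$ are represented by forms $\tilde\alpha$ and $\tilde\gamma$ of degree $p+2$.
\end{proposition}

\begin{proof}
For $f:\F_p\to\F_p$ put $\partial f(t)=\sum_{t'\neq t}f(t')/(t-t')$. This is the derivative of the polynomial of degree less than $p$ that represents $f$. Let $\partial_1$ act on $X$ with $(s,\rho)$ fixed, and let $\partial_2$ act on $s$ with $(X,Y)$ fixed. A lift $\tilde c(1,t)$ differs from the reduced polynomial of $c(1,t)$ by $t^p-t$ times a polynomial of degree at most $2$. So \eqref{eq:c1}, its dual and \eqref{eq:duality} give functions $f_j,g_j$ such that
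\begin{equation}\label{eq:first}
\partial_1\alpha=\partial_2\gamma+\sum_{j=0}^2s^jf_j(X,Y)+\sum_{j=0}^2X^jg_j(s,\rho).
\end{equation}

For a function $F(X,Y,s)$ and $v\in\F_p$, define
\[\langle F\rangle(v)=\sum_{X,Y\neq0}X\,F(X,Y,vY/X).\]
Note that $\rho=(v-1)Y$ in this sum. Put $z=v/(v-1)$ for $v\neq1$, and $z=0$ for $v=1$. We apply $\langle\cdot\rangle$ to each term of \eqref{eq:first}.

Clearly $\langle s^jf_j\rangle$ is a multiple of $v^j$. Next, $\langle X^jg_j\rangle$ is a multiple of $z^{j+1}$. For $v\neq0,1$ this follows by summing over $s,\rho\neq0$, since $X=z\rho/s$. For $v=0,1$ the sum vanishes, since $\sum_XX^{j+1}=0$. In the same way, $\sum_{X,Y\neq0}(X^2/Y)\gamma(vY/X,(v-1)Y)$ is a multiple of $vz$. Applying $\partial$ to this function of $v$ gives $\langle\partial_2\gamma\rangle$, which is therefore a multiple of $\partial(vz)=1+2z-2z^2$. Finally,
\[\langle\partial_1\alpha\rangle(v)=\sum_{\lambda\neq1}\frac{m(\lambda,1+v(\lambda-1))}{1-\lambda},\qquad m(a,b)=\sum_{X,Y\neq0}\alpha(aX,bY).\]
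Let $\delta$ be the indicator function of $0$. Then $m(a,b)=m_0+m_1\delta(a)+m_2\delta(b)+m_3\delta(a)\delta(b)$, where $m_3=\sum_{X,Y\in\F_p}\alpha(X,Y)$. Hence $\langle\partial_1\alpha\rangle=m_1+m_2v+m_3\delta(v-1)$.

We conclude that $m_3\delta(v-1)$ is a linear combination of $1,v,v^2,z,z^2,z^3$. This combination vanishes at $p-1>5$ values $v\neq1$, so it is trivial and $m_3=0$.

The argument applies in every coordinate system. Thus $\sum_x\alpha(x)(L\cdot x)^{p-4}=0$ for every rational line $L$, where the sum is over the points of $\PG(2,p)$. The powers $(L\cdot x)^{p-4}$ span the forms of degree $p-4$. By S{\o}rensen's theorem \cite{Sorensen}, the dual of the projective Reed--Muller code of order $p-4$ on $\PG(2,p)$ is the one of order $2(p-1)-(p-4)=p+2$. This proves the claim for $\alpha$, and the claim for $\gamma$ is dual.
\end{proof}

\subsection{The Second Order}

From now on, $\alpha(X,Y)$ and $\gamma(s,\rho)$ denote the polynomials obtained from $\tilde\alpha$ and $\tilde\gamma$, and we use the lift $\tilde c(y)=\tilde\gamma(x\times y)/\alpha(x)$. On $\F_p(X,Y,s)$ consider the derivations
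\[D_1=\partial_X+s\partial_Y,\qquad D_2=\partial_s,\qquad Z=[D_2,D_1]=\partial_Y.\]
Here $D_1$ moves $x$ along $\ell$, while $D_2$ turns $\ell$ about $x$. Duality exchanges them and changes the sign of $Z$.

A \emph{form of bidegree $(m,n)$} is a bihomogeneous polynomial in $(x,\ell)$ modulo $\ell\cdot x$. We identify it with its restriction to the affine flags, which is a polynomial in $X,Y,s$. The invariance in part (b) below is a version of Bol's lemma \cite{Bol}.

\begin{lemma}\label{lem:forms}
Let $F$ be a form of bidegree $(m,n)$.
\begin{itemize}
\item[(a)] If $m,n\leq p-2$ and $F$ vanishes on the rational affine flags, then $F=0$.
\item[(b)] If $m=p-1+k$ with $1\leq k\leq4$, then $D_1^kF$ is a form of bidegree $(p-1-k,n+k)$ that does not depend on the coordinates. At a rational flag,
\[D_1^kF(x,\ell)=-k!\sum_{w\in V,\ x\times w=\ell}F(w,\ell).\]
The dual statement holds for $D_2$.
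\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $F=(X^p-X)G+(Y^p-Y)H$, where $G,H$ have degree at most $n$ in $s$ and total degree at most $m+n-p$ in $X,Y$. Substituting $Y=sX-\rho$ gives
\[X^p(G+s^pH)=F+\rho^pH+XG+YH.\]
In the variables $X,s,\rho$, the right-hand side has degree less than $p$ in $X$. So $G=-s^pH$, and the bound on the degree in $s$ forces $G=H=0$.

(b) Choose $w$ with $x\times w=\ell$, and let $F_j$ be the coefficient of $\varepsilon^j$ in $F(x+\varepsilon w,\ell)$. Replacing $w$ by $w+\lambda x$ changes $F_k$ by $\sum_{j<k}\binom{m-j}{k-j}\lambda^{k-j}F_j$, which is zero modulo $p$. Hence $F_k$ is a regular function of the flag, of the stated bidegree. It is a polynomial because the hypersurface $\ell\cdot x=0$ is normal. Taking $w=(1,s,0)$ shows that $k!F_k=D_1^kF$. Finally, $F_k$ is the coefficient of $\lambda^{p-1}$ in $F(w+\lambda x,\ell)$, so it equals $-\sum_{\lambda\in\F_p}F(w+\lambda x,\ell)$.
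\end{proof}

In particular, $\varphi=D_1^3\alpha$ and $\psi=D_2^3\gamma$ are forms of bidegrees $(p-4,3)$ and $(3,p-4)$. We also put
\[\{\Theta,\gamma\}=3\Theta\,D_2\gamma-2\gamma\,D_2\Theta.\]

\begin{proposition}\label{prop:equation}
The following polynomial identity holds, together with its dual:
\begin{equation}\label{eq:main}
D_1^2D_2^4\{\varphi,\gamma\}=D_1^2\big(3\varphi\,D_2^2\psi+10\,D_2\varphi\,D_2\psi+10\,\psi\,D_2^2\varphi\big)=0.
\end{equation}
\end{proposition}

\begin{proof}
The first equality is the Leibniz rule, since $D_2^4\varphi=0$. For the second, define a function $k$ on the rational affine flags by
\[\alpha n_1=\gamma n_1^*=D_1\alpha+D_2\gamma-k.\]
By \eqref{eq:c1} and its dual, $k=D_1\alpha+\alpha E_1=D_2\gamma+\gamma E_1^*$. Hence
\[k=k_0(X,Y)+sk_1(X,Y)=k_0^*(s,\rho)+Xk_1^*(s,\rho).\]

We claim that $k_1$ is a function of degree at most $2$ on each line. The function $k_0$ is affine on lines of slope $0$, and $k_0+k_1$ is affine on lines of slope $1$. So $k_0,k_1$ are represented by polynomials of degree at most $p$. On a rational line, $k$ then differs from an affine polynomial by a constant multiple of $X^p-X$. Thus $D_1^2k$ vanishes on $\F_p^3$, and therefore identically, since its degree in each variable is less than $p$. Now $0=D_2D_1^3k=D_1^3k_1+3ZD_1^2k$ gives $D_1^3k_1=0$. This proves the claim, and dually $k_1^*$ has degree at most $2$ on each pencil.

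By \eqref{eq:c2} and its dual,
\begin{align*}
\alpha\gamma n_2&=\tfrac12\gamma D_2^2\gamma-\gamma(k_1-Z\alpha)-\alpha^2E_2,\\
\alpha\gamma n_2^*&=\tfrac12\alpha D_1^2\alpha-\alpha(k_1^*+Z\gamma)-\gamma^2E_2^*.
\end{align*}
By \eqref{eq:duality}, these add up to $\frac14(D_1\alpha+D_2\gamma-k)^2$. Apart from $\gamma Z\alpha$, $\alpha Z\gamma$ and $D_1\alpha\,D_2\gamma$, every term in this relation has degree at most $2$ on all lines or on all pencils. Such a term sums to zero over the rational affine flags. Hence the same is true for
\[K=D_1\alpha\,D_2\gamma-2\gamma Z\alpha+2\alpha Z\gamma.\]

Euler's identity gives $K=-\nabla\tilde\alpha\cdot\nabla\tilde\gamma$. So $K$ is a form of bidegree $(p+1,p+1)$ that does not depend on the coordinates. Applying Lemma \ref{lem:forms}(b) three times, we see that $D_1^2D_2^4D_1^2K$ is a form of bidegree $(p-3,p-3)$. Up to a constant, its value at a rational flag $(x_0,\ell_0)$ is the sum of $K(x,\ell)$ over the rational solutions of
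\[x_0\times w=\ell_0,\qquad \ell_0\times\ell=w,\qquad w\times x=\ell.\]
These are the flags $(x,\ell)$ with $\ell\cdot x_0=\ell_0\cdot x=1$, that is, the affine flags of a suitable coordinate system. So the sum vanishes, and Lemma \ref{lem:forms}(a) gives $D_1^2D_2^4D_1^2K=0$. Finally, $D_1\gamma=0$, $D_1D_2\gamma=-Z\gamma$ and $D_2\varphi=3ZD_1^2\alpha$ give $3D_1^2K=\{\varphi,\gamma\}$.
\end{proof}

\section{Solutions of the Differential Equation}\label{sec:solve}

Suppose that Theorem \ref{thm:main} is false, and choose a non-classical bundle for each of infinitely many primes $p$. Let $\sK$ be a non-principal ultraproduct of the fields $\F_p(X,Y,s)$. It has characteristic zero, carries the derivations $D_1,D_2,Z$, and contains elements $\alpha,\gamma,\varphi,\psi$ satisfying \eqref{eq:main} and its dual. Put
\[\sC_i=\ker D_i,\quad \sC=\sC_1\cap\sC_2,\quad \sR_1=\sC_1(X),\quad \sR_2=\sC_2(s),\quad \sR=\sC(X,Y,s).\]
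Thus $X,Y,\alpha\in\sC_2$ and $s,\rho,\gamma\in\sC_1$. The field $\sR_2$ consists of the elements that have bounded degree in $s$ when $s^p$ is treated as a constant. It is stable under $D_1$ and $D_2$, because $\sC_2$ is stable under $\partial_X$ and $\partial_Y$. By duality, so is $\sR_1$.

\begin{lemma}\label{lem:disjoint}
The fields $\sR_1$ and $\sR_2$ are linearly disjoint over $\sR$.
\end{lemma}

\begin{proof}
We use the Wronskian criterion for linear dependence over the constants of a derivation $D$. It implies that a $D$-stable subfield $F$ is linearly disjoint from $\ker D$ over $F\cap\ker D$. Hence, for $t\in F$, it is linearly disjoint from $(\ker D)(t)$ over $(F\cap\ker D)(t)$. In particular, $\sR_1$ and $\sR_2$ are linearly disjoint over $(\sR_1\cap\sC_2)(s)$.

It remains to show that every $u\in\sR_1\cap\sC_2$ lies in $\sC(X,Y)$. For some $n$, the $D_1$-Wronskian of the elements $X^i,X^iu$ with $0\leq i\leq n$ vanishes. It is a polynomial in $s$ over $\sC_2$, and its constant term is the $\partial_X$-Wronskian. So $u\in F_1(X)$, where $F_1=\sC_2\cap\ker\partial_X$. Using $\sR_1=\sC_1(Y)$ and the leading coefficient instead, we get $u\in F_2(Y)$, where $F_2=\sC_2\cap\ker\partial_Y$. By the first paragraph,
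\[F_1(X)\cap F_2(Y)=(F_1\cap F_2(Y))(X)=\sC(Y)(X).\qedhere\]
\end{proof}

Curves and factorizations in this section are taken over the algebraic closure of $\sC$.

\begin{lemma}\label{lem:cubic}
Assume $\gamma\notin\sR_2$. Let $\varphi=\Theta_0+h_1\Theta_1+\dots+h_m\Theta_m$, where $1,h_1,\dots,h_m\in\sC_2$ are linearly independent over $\sC(X,Y)$, each $\Theta_j\in\sC(X,Y)[s]$ has degree at most $3$, and $\Theta_1\neq0$. Then $\Theta_1$ is a $\sC(X,Y)$-multiple of a cubic form $\gamma_0(\ell)$ over $\sC$ that is not a cube. Moreover,
\[D_2\gamma-r\gamma\in\sR_2,\qquad\text{where } r=\frac{2D_2\gamma_0}{3\gamma_0}.\]
\end{lemma}

\begin{proof}
Put $h_0=1$. By \eqref{eq:main}, the element $\sum_jh_jD_2^4\{\Theta_j,\gamma\}$ lies in $\ker D_1^2\subset\sR_1$. Each $D_2^4\{\Theta_j,\gamma\}$ lies in $\sR_1$, and the $h_j$ are independent over $\sR_1$ by Lemma \ref{lem:disjoint}. Hence $D_2^4\{\Theta_1,\gamma\}=0$, so $\{\Theta_1,\gamma\}$ is a polynomial of degree at most $3$ in $\sC_2[s]$. Thus $D_2\gamma-r\gamma\in\sR_2$ with $r=2D_2\Theta_1/(3\Theta_1)$.

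Applying $D_1^2$ gives $\gamma D_1^2r\in\sR_2$. So $D_1^2r=0$, that is, $r\in\sC(s,\rho)+X\sC(s,\rho)$. Scale $\Theta_1$ to a primitive polynomial in $\sC[X,Y][s]$. Each of its irreducible factors is a pole of $r$ and hence is a polynomial in $s,\rho$. Therefore $\Theta_1=\gamma_0(-s,1,\rho)$ for a cubic form $\gamma_0$.

Suppose that $\gamma_0$ is a cube. Then $\Theta_1$ is proportional to $1$ or to $(s-\theta)^3$, with $\theta\in\sC(X,Y)$. In the first case $D_2\gamma\in\sC_2[s]$. In the second case $D_2(\gamma/(s-\theta)^2)$ is a polynomial of degree at most $3$ divided by $(s-\theta)^5$, so it has no residue. In both cases integration gives $\gamma\in\sR_2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rational}
We have $\alpha\in\sR_1$ or $\gamma\in\sR_2$.
\end{proposition}

\begin{proof}
Assume that neither holds. By duality there are two cases.

\case{Case I: $\varphi\notin\sR$} Since $\varphi\in\sC_2[s]$ has degree at most $3$, it has a decomposition as in Lemma \ref{lem:cubic}. Differentiating the conclusion of that lemma twice gives
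\[\psi=\Theta_0^*+\gamma\,\Theta_1^*,\qquad \Theta_1^*=D_2^2r+3rD_2r+r^3,\]
with $\Theta_0^*\in\sR_1\cap\sR_2=\sR$. The polynomial $\gamma_0(-s,1,\rho)$ is not constant. Let $\eta$ be any of its irreducible factors, of multiplicity $e\in\{1,2\}$, and put $\varepsilon=2e/3$. Along $\eta=0$ we have
\begin{equation}\label{eq:pole}
\Theta_1^*=\varepsilon(\varepsilon-1)(\varepsilon-2)\,(D_2\eta/\eta)^3+O(\eta^{-2}),
\end{equation}
so $\Theta_1^*\neq0$. Since $D_1^4\psi=0$ and $\gamma\notin\sR$, both $\Theta_j^*$ are polynomials of degree at most $3$ in $\sC(s,\rho)[X]$. By the dual of Lemma \ref{lem:cubic}, $\Theta_1^*$ is a $\sC(s,\rho)$-multiple of a cubic form $\alpha_0(x)$ that is not a cube.

Now $D_2\eta$ has degree at most $1$ along each line. So \eqref{eq:pole} shows that a general line $\ell$ with $\eta(\ell)=0$ meets the cubic $\alpha_0=0$ in a single point. In characteristic zero, only finitely many lines meet a cubic with multiplicity exactly $3$ at a smooth point or a double point. Hence $\alpha_0=0$ has a triple point, and $\eta=0$ is the pencil through it. This point is unique, as $\alpha_0$ is not a cube. So $\eta$ is linear and is the only factor of $\gamma_0(-s,1,\rho)$. But then \eqref{eq:pole} holds without error term, and $\alpha_0$ is a cube. This is a contradiction.

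\case{Case II: $\varphi,\psi\in\sR$} We may change coordinates by an element of $\SL(3,\Z)$ for all $p$ at once. This preserves the fields above and the identity \eqref{eq:main}. As $p$-th powers lie in $\sC$, Lemma \ref{lem:forms}(b) shows that $\varphi$ defines, up to a constant, a rational function of bidegree $(-4,3)$ on the flags over $\sC$. It is a polynomial in $\ell$, so its poles form a reduced plane curve $\cY$. Dually, the poles of $\psi$ form a reduced curve $\cY^*$ in the dual plane. Since $\SL(3,\Z)$ is Zariski dense in $\SL(3)$, we may assume that neither curve has a component at infinity.

We claim that $\deg\cY\geq3$. Otherwise, for $j=0,1,2$, the differential $X^j\varphi\,dX$ has at most two poles on the generic line. So $X^j\varphi$ differs from an element of $D_1\sR$ by a term
\[\omega=\lambda\Big(\frac1{X-\theta_1}-\frac1{X-\theta_2}\Big),\]
with $\lambda$ and $\theta_1\neq\theta_2$ algebraic over $\sC(s,\rho)$. On the other hand, $\varphi,X\varphi,X^2\varphi$ have the $D_1$-primitives
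\[D_1^2\alpha,\qquad XD_1^2\alpha-D_1\alpha,\qquad X^2D_1^2\alpha-2XD_1\alpha+2\alpha.\]
So $\omega$ is a derivative in almost every field $\F_p(X,Y,s)$. There $D_1^p=0$ and $D_1^{p-1}(X-\theta)^{-1}=-(X-\theta)^{-p}$, which forces $\lambda=0$. Thus all three primitives lie in $\sR_1$, and so does $\alpha$. This proves the claim, and dually $\deg\cY^*\geq3$.

Next we find a flag $(x,\ell)$ with the following properties: $x$ and $\ell$ are general points of components of $\cY$ and $\cY^*$, the line $\ell$ is transversal to $\cY$ at $x$, and the pencil of $x$ is transversal to $\cY^*$ at $\ell$. Suppose first that $\cY$ has a nonlinear component, and take $x$ general on it. The pencil of $x$ is then a general tangent of the dual curve. By biduality it meets $\cY^*$ only in general points. These intersections are transversal, except possibly for a double one at the tangent to $\cY$ at $x$. As $\deg\cY^*\geq3$, there is another intersection point $\ell$, and it has the required properties. The same argument works if $\cY^*$ has a nonlinear component. Otherwise $\cY$ consists of at least three lines and $\cY^*$ of at least three pencils. One of the lines misses the vertex of one of the pencils, and we join a general point $x$ of that line to the vertex.

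Let $f(X,Y)=0$ and $\eta(s,\rho)=0$ be the two components. Write $\varphi=\varphi_0/f^j$ and $\psi=\psi_0/\eta^k$, where $j,k\geq1$ are the pole orders. The identity $D_1D_2\varphi=3Z\varphi$ gives $D_1f\,D_2\varphi_0=3\varphi_0Zf$ on $f=0$. Since $D_2D_1f=Zf$, it follows that $\varphi_0$ is there $(D_1f)^3$ times a nonzero function of $x$. So $\varphi_0\neq0$ at our flag, and dually $\psi_0\neq0$. Multiply \eqref{eq:main} by $f^{j+2}\eta^{k+2}$ and evaluate at the flag. As $D_2f=D_1\eta=0$, only the term $3D_1^2\varphi\,D_2^2\psi$ contributes, and we obtain
\[3j(j+1)k(k+1)\,(D_1f)^2(D_2\eta)^2\varphi_0\psi_0=0.\]
None of these factors vanishes, which is a contradiction.
\end{proof}

\section{The Classification}\label{sec:classification}

We now return to characteristic $p$, keeping the sequence of non-classical bundles from Section \ref{sec:solve}.

\subsection{One of the Two Functions Is a Cubic Form}

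\begin{lemma}\label{lem:nopoles}
Let $p$ be large in terms of $d$, and let $\tilde c$ be a lift of $c$ at a point $x$. If $W\tilde c$ lies in the ideal $(y_1^p,y_2^p)$ for some nonzero binary form $W$ of degree $d$ over $\F_p$, then $\tilde c$ lies in this ideal.
\end{lemma}

\begin{proof}
Choose coordinates with $W(0,1)\neq0$, and put $y=(1,t)$. Then $W\tilde c=U_0+t^pU_1$ with $\deg U_i\leq d+2$. If $R=U_1/W$ is a polynomial, then so is $U_0/W$, and we are done. So let $\theta$ be a pole of $R$, of order $j$.

Write $\tilde c=R_0+(t^p-t)R$, where $R_0=(U_0+tU_1)/W$. For $k\leq3$ and $s\in\F_p$ with $W(s)\neq0$, we have $c_k=\hat c_k(s)$, where
\[k!\,\hat c_k=R_0^{(k)}-kR^{(k-1)}=\tilde c^{(k)}-(t^p-t)R^{(k)}.\]
The first expression shows that $\hat c_k$ has degree bounded in terms of $d$. The second shows that its pole order at $\theta$ is $j+k$ if $\theta\notin\F_p$, and $j+k-1$ if $\theta\in\F_p$.

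Since $p$ is large, \eqref{eq:c1} and \eqref{eq:c3} give an identity of rational functions
\[\hat c_0^2\hat c_3=E_2'\hat c_0-E_2(\hat c_1-E_1)+E_3.\]
If $\theta\notin\F_p$, the left-hand side has a pole of order $3j+3$ and the right-hand side one of order at most $j+1$. Hence $\theta\in\F_p$.

By \eqref{eq:c1} and \eqref{eq:c2}, the coefficients $n_0,n_1,n_2$ agree with rational functions of $s$ of bounded degree whenever $W(s)\neq0$. The function for $n_1$ has a pole at $\theta$. We can therefore choose $t\in\F_p$ with $W(t)\neq0$ such that
\[f(s)=\frac{n_0(s)}{t-s}+n_1(s)+n_2(s)(t-s)\]
has a pole at $\theta$. It also has a pole at $t$, since $n_0(t)\neq0$. By (S3), $f$ is injective on all but at most $d+1$ elements of $\F_p$. By the Weil bound, the diagonal is then the only absolutely irreducible component of the curve $f(s)=f(s')$ that is defined over $\F_p$. A separable rational function with this property permutes the projective line over $\F_p$, see \cite[Theorem 1]{GTZ}. This contradicts $f(t)=f(\theta)=\infty$.
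\end{proof}

\begin{proposition}\label{prop:gammacubic}
For some bundle in our sequence, one of the functions $\alpha,\gamma$ is given by a cubic form.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rational} and duality we may assume $\gamma\in\sR_2$. So there is $d$ such that, for infinitely many $p$, we have $W\gamma=U$, where $W\neq0$ and $U$ have degree at most $d$ in $s$ and coefficients in $\F_p[X,Y,s^p]$. Divide out powers of $s^p$ and reduce modulo $s^p$. We obtain a nonzero $W_0\in\F_p[X,Y][s]$ of degree at most $d$ such that the coefficients of $s^{d+1},\dots,s^{p-1}$ in $W_0\gamma$ vanish.

The existence of such a $W_0$ is expressed by the vanishing of minors, so it persists at every $(X,Y)\in\F_p^2$. Hence Lemma \ref{lem:nopoles} applies at every rational affine point, and $\psi$ vanishes on the rational affine flags. By Lemma \ref{lem:forms}(a) we get $\psi=0$, so all third partial derivatives of $\gamma(s,\rho)$ vanish. This means that $\tilde\gamma=\sum_i\ell_i^pF_i(\ell)$ with quadratic forms $F_i$, and on $V$ this equals $\sum_i\ell_iF_i(\ell)$.
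\end{proof}

\subsection{Recovering the Triangle}

It remains to show that a bundle is classical if $\gamma$ is a cubic form. This part holds for all $p\geq29$. We start with the conics through one point.

\begin{lemma}\label{lem:twotypes}
Suppose that $\gamma$ is a cubic form. Then the conics of $\cS$ through a rational point $x$ either form a linear pencil or are all inscribed in one triangle.
\end{lemma}

\begin{proof}
We may take $x$ affine and use a lift $\tilde c=y_1^pF_1+y_2^pF_2$. Lemma \ref{lem:expansion} gives
\[N_w(y)=w_1F_1(y)+w_2F_2(y)-E_1(y)[w,y]-\frac{E_2(w)}{c(w)}[w,y]^2.\]
So the matrix $M\in\cS$ with $Mx=\ell$ is $M^0_\ell+\theta(\ell)\ell\ell^\top$, where $M_\ell^0$ is linear in $\ell=x\times w$ and $\theta=-E_2/c$. The binary cubic $\det M_\ell^0=-c$ has no rational zero, so it has three distinct conjugate zeros. Hence the pencil $M^0$ is diagonal in some triangle coordinates. Scaling $x$ to $(1,1,1)$, we get
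\[\ell_1+\ell_2+\ell_3=0,\qquad M_\ell^0=\diag(\ell_1,\ell_2,\ell_3),\qquad \theta=\sum_i\kappa_i/\ell_i\]
for some constants $\kappa_i$.

All sums below are over the $p+1$ rational lines through $x$, and indices are taken modulo $3$. The ratios $z=\ell_{i+1}/\ell_i=\ell_i^{p-1}$ are the roots of $z^{p+1}+z+1$. Thus
\begin{equation}\label{eq:powersums}
\sum z=\sum z^2=0,\qquad \sum z^{-1}=-1,\qquad \sum z^{-2}=1.
\end{equation}

Property (S3) also holds for the pencil $M^0$, since it has no singular rational member. We compare the first two power sums of the ratios in (S3) for the two families. The first power sums give $\sum\theta(\ell)\ell=0$. By \eqref{eq:powersums}, the $j$-th coordinate of this vector is $\kappa_j-\kappa_{j+1}$. So all $\kappa_i$ have a common value $\kappa$. The second power sums give
\[\sum\big(2\theta(\ell)Q_{M^0_\ell}(y)+\theta(\ell)^2(\ell\cdot y)^2\big)=-2\kappa(a_1a_2+a_2a_3+a_3a_1).\]
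Here $a=(y_2-y_3,y_3-y_1,y_1-y_2)$ is the line $xy$, which is omitted in (S3). The right-hand side is its contribution, because $Q_{M_a^0}(y)=-a_1a_2a_3$. Both sides are quadratic forms in $y$, so we may put $y=(1,0,0)$. With $b=\ell_1/\ell_2$ and $b'=\ell_1/\ell_3$ we have $b+b'+bb'=0$, and hence
\[2\kappa\sum(1+b+b')+\kappa^2\sum(1+b^2+b'^2)=2\kappa.\]
By \eqref{eq:powersums} this reads $2\kappa^2=2\kappa$.

If $\kappa=0$, the conics form a pencil. If $\kappa=1$, then $M^{-1}=\diag(1/\ell_i)-\theta J$, where $J$ is the all-one matrix. Its quadratic form vanishes at $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$. These are the sides of a triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gammacubic} and duality, it suffices to show that $\cS$ is classical when $\gamma$ is a cubic form. Lemma \ref{lem:twotypes} leaves two cases.

\case{Case I: the conics through each point form a pencil} Any two conics share a point, so $\cS$ is a vector space. The determinant is a ternary cubic form on $\cS$ without rational zeros. An absolutely irreducible cubic has a rational point, and so does a cubic containing a rational line. So the determinant is a product of three conjugate, independent linear forms. Thus $\cS\otimes\F_{p^3}$ has a basis of conjugate matrices $M_1,M_2,M_3$ such that $\det(\sum a_iM_i)$ is a nonzero multiple of $a_1a_2a_3$.

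If the $M_i$ have rank $1$, the bundle is self-polar. If they have rank $2$, let $v_i$ span the kernel of $M_i$. Since the coefficient of $a_i^2a_j$ vanishes, we get $Q_{M_j}(v_i)=0$ for all $i,j$. So every conic passes through the conjugate points $v_i$. These cannot be rational, and hence the bundle is circumscribed.

\case{Case II: the conics through some point $x$ are inscribed in a triangle} We use the coordinates of this triangle, with $x=(1,1,1)$. Rescale $\alpha$ and $\gamma$ over $\F_{p^3}$ so that $\alpha(x)=1$ and \eqref{eq:tangents} becomes
\begin{equation}\label{eq:rescaled}
\gamma(My)=-2\det(M)\,\alpha(y).
\end{equation}
By Example \ref{ex:classical}, we have $\alpha(y)/\nu(y)=\gamma(\ell)/\nu(\ell)$ whenever a conic of $\cS$ through $x$ has tangent $\ell$ at the rational point $y$. Taking $y=x$ shows that $\gamma(\ell)=\nu(\ell)+(\ell\cdot x)g(\ell)$ for a quadratic form $g$.

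Every rational point is $\xi^2=(\xi_1^2,\xi_2^2,\xi_3^2)$ for a unique rational point $\xi$. For $\xi\neq x$, the inscribed conic through $x$ and $\xi^2$ is the image under squaring of the line $a=(\xi_2-\xi_3,\xi_3-\xi_1,\xi_1-\xi_2)$. Its tangent at $\xi^2$ is $\ell=(a_i/\xi_i)_i$, and $\ell\cdot x=-\nu(\ell)$. So, for all rational $\xi$,
\[\alpha(\xi^2)=\Phi(\xi):=\nu(\xi)^2-g(a_1\xi_2\xi_3,\,a_2\xi_3\xi_1,\,a_3\xi_1\xi_2).\]
Write
\[\Phi=\Phi_0(\xi^2)+\xi_2\xi_3\Phi_1(\xi^2)+\xi_3\xi_1\Phi_2(\xi^2)+\xi_1\xi_2\Phi_3(\xi^2),\]
where $\Phi_1,\Phi_2,\Phi_3$ are quadratic forms.

Suppose first that $g\neq0$. The monomials $\xi_2^3\xi_3^3$ and $\xi_1^4\xi_2\xi_3$ of $\Phi$ come only from the terms $\ell_1^2$ and $\ell_2\ell_3$ of $g$, respectively, and cyclically. So $\Phi_i\neq0$ for some $i\geq1$. Let $Q_M=0$ be a conic of $\cS$ that is not inscribed. By conjugation it touches no side, so no ratio $y_j/y_k$ with $j\neq k$ is a square on it. Hence the quartic $Q_M(\xi^2)$ is absolutely irreducible. By \eqref{eq:rescaled}, the sextic $2\det(M)\Phi(\xi)+\gamma(M\xi^2)$ vanishes at $p+1>24$ points of the quartic, so it is divisible by $Q_M(\xi^2)$. Changing the signs of the $\xi_j$ shows that $Q_M$ divides $\Phi_i$. Thus at most one conic of $\cS$ is not inscribed. Each line of a projective plane is determined by the other lines, so the bundle is inscribed.

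Now suppose that $g=0$. Then $\alpha=\gamma=\nu$, and $\nu(My)=-2\det(M)\nu(y)$ holds identically on each conic of $\cS$. So the tangent at a point of the conic on a side passes through a vertex. Suppose the conic contains no vertex and touches no side. Then the tangents at its two points on a side both pass through the opposite vertex, and the triangle is self-polar. Hence each conic belongs to one of the three classical bundles of our triangle. The constants $1,-\frac12,-2$ of Example \ref{ex:classical} are distinct, so every conic is inscribed.
\end{proof}

\section{Consequences for Planes and Codes}\label{sec:consequences}

In this section $p>p_0$ is a prime. We first answer the question that motivated Glynn's definition, for these orders.

\begin{corollary}\label{cor:planes}
For every projective bundle of $\PG(2,p)$, the plane of points and ovals and the tangency plane of lines and ovals are both Desarguesian. Moreover, up to composition with collineations on both sides, every permutation of $\PG(2,p)=\F_{p^3}^*/\F_p^*$ that maps all lines to ovals is $y\mapsto y^{-1}$, $y\mapsto y^2$ or $y\mapsto y^{1/2}$.
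\end{corollary}

\begin{proof}
A classical bundle is the image of the set of lines under one of the three power maps, so it is Desarguesian. The tangency plane is the plane of the dual bundle, which is classical as well. Finally, if a permutation maps lines to ovals, these ovals form a bundle. All triangles are projectively equivalent, and two permutations with the same image bundle differ by a collineation.
\end{proof}

Let $A$ and $B$ be the point-line and point-oval incidence matrices of $\PG(2,p)$ and of a bundle. The \emph{projective bundle code} of \cite{BMNR} is the binary code with parity-check matrix $(\,A\mid B\,)$. It is shown there to be a $[2(p^2+p+1),\,p^2+p+2,\,p+2]_2$ code.

\begin{corollary}
For every projective bundle of $\PG(2,p)$, the matrix $(\,A\mid B\,)$ is double circulant up to the order of its rows and columns. All projective bundle codes of order $p$ are permutation equivalent.
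\end{corollary}

\begin{proof}
The cyclic group $\F_{p^3}^*/\F_p^*$ acts regularly on the points, on the lines and on the conics of a classical bundle. This gives the first claim.

Over $\F_2$ we have $A^\top A=AA^\top=I+J$, so the kernel of $A^\top$ is spanned by the all-one vector, which has odd weight. All columns of $A$ and $B$ have even weight. Hence $Au+Bv=0$ if and only if $(I+J)u=A^\top Bv$. Now $A^\top B$ is the incidence matrix of the tangency plane, and by Corollary \ref{cor:planes} it equals $A$ up to row and column permutations. Since $I+J$ commutes with permutations, the code is equivalent to $\{(u,v)\mid(I+J)u=Av\}$, which does not depend on the bundle.
\end{proof}

\section{Conclusion}

We have classified the projective bundles of $\PG(2,p)$ for all sufficiently large primes $p$. For these orders, bundles give no non-Desarguesian plane, and the quasi-cyclic structure of the projective bundle codes is forced by the geometry.

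Two ranges of orders remain open. The first consists of the primes $p\leq p_0$, and the ultraproduct argument provides no value for $p_0$. The second consists of the proper prime powers. Proposition \ref{prop:tangents} holds for every odd order with the same proof. However, the derivations $D_1$ and $D_2$ kill $p$-th powers, so over a larger field an identity such as \eqref{eq:main} carries less information, and further relations seem to be needed.

\end{document}
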